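\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Mb}{\bar M}
\newcommand{\virt}{\mathrm{virt}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title[A short proof of Gathmann's recursion]{A short proof of Gathmann's
  recursion for relative stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
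  Gathmann's recursion describes how the virtual class of the space of genus
  zero stable maps with given multiplicities along a smooth very ample
  hypersurface changes when one multiplicity is raised by one. We give a short
  proof of it in full generality. For a hyperplane with all intersection points
  marked, the moduli space has charts given by one binomial equation for each
  node of the curve. A dimension count for these equations replaces the
  smoothing arguments of the original proof, and the coefficients of the
  correction terms can be read off from them.
\end{abstract}

\maketitle

Let $Y$ be a smooth very ample hypersurface in a smooth complex projective
variety $X$. In \cite{Ga}, Gathmann introduced spaces $\Mb_\alpha(X,\beta)$ of
genus zero stable maps that meet $Y$ with multiplicities at least
$\alpha=(\alpha_1,\dots,\alpha_n)$ at the marked points. His main theorem is
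the formula
\[ (\alpha_k\psi_k+ev_k^*Y)\cdot[\Mb_\alpha(X,\beta)]^{\virt}
   =[\Mb_{\alpha+e_k}(X,\beta)]^{\virt}+[D_{\alpha,k}(X,\beta)]^{\virt}. \]
The last term consists of combs: curves with a spine in $Y$ that carries the
$k$-th marked point, and with teeth that meet $Y$ at the spine with
multiplicities $m^{(1)},\dots,m^{(r)}$. Such a comb is counted with weight
$m^{(1)}\cdots m^{(r)}$. The formula underlies Gathmann's algorithm for the
Gromov-Witten invariants of $Y$ and his proof of the mirror formula \cite{Ga2}.
Our aim is to give a simpler proof of it, for the same spaces and the same
classes.

Here is the idea. Let $Y$ be a hyperplane in $\PP^N$, and suppose that the
$\alpha_i$ add up to the degree of the curves. On each component $C_v$ of a
curve, the equation of $Y$ is then determined up to a scalar $\lambda_v$,
because its zeros are prescribed: at the marked points by $\alpha$, and at the
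nodes for degree reasons. If the node $e$ between $C_v$ and $C_w$ is smoothed
with parameter $t_e$, the two scalars become related by an equation
\[ \lambda_w=t_e^{m_e}\lambda_v. \]
These equations define a reduced complete intersection, which gives a chart for
the moduli space. The left hand side of the formula is the divisor of a section
that equals $\lambda_v$ in this chart, where $C_v$ carries the $k$-th point. At
a general comb the equations read $\lambda_0=t_i^{m^{(i)}}\lambda_i$ with
$\lambda_1,\dots,\lambda_r$ invertible. So the section cuts out the scheme
$t_1^{m^{(1)}}=\dots=t_r^{m^{(r)}}=0$, whose multiplicity is the weight of the
comb.

Section \ref{sec-local} defines the moduli spaces and derives their local
equations. Section \ref{sec-combs} introduces the combs and states the theorem.
We prove it for hyperplanes in section \ref{sec-hyp} and in general in section
\ref{sec-gen}. No result of \cite{Ga} or \cite{Va} is assumed. Besides standard
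facts on nodal curves, stable maps and intersection theory, we use only
Behrend's splitting axiom and the formal properties of virtual pull-backs, both
of which are recalled in section \ref{sec-gen}.

Let us compare this with earlier work. The proof in \cite{Ga} builds on Vakil's
deformation theory of maps to projective space \cite{Va}. It smooths curves by
a case analysis and a gluing argument. It then computes the weights on an
auxiliary space of covers of $\PP^1$, transfers them to $\PP^N$ by linear
projection, and treats unmarked intersection points by pushing forward the whole
formula, with corrections to $\psi_k$. Proposition \ref{binomial} below, applied
at general points of the divisors, makes all of these steps unnecessary. We keep
from \cite{Ga} the section $\sigma_k$ and the description of its zero set, the
device of marking further intersection points, and the use of the automorphisms
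of $(\PP^N,H)$. Section \ref{sec-gen} is a condensed form of Gathmann's passage
from $\PP^N$ to $X$, and we claim no new idea there.

The closest later work is that of Battistella, Nabijou and Ranganathan
\cite{BNR}. In extending the recursion to genus one, they simplify Gathmann's
calculation by obtaining the section from a piecewise linear function on the
tropicalization of a space of logarithmic stable maps. Our function $\lambda_v$
is an elementary counterpart of theirs. Indeed, the binomials above are the
multiplicative form of the relations that define the minimal monoids of Chen
\cite{C} and Gross and Siebert \cite{GS}, taken without saturation (compare the
discussion of closures and fine logarithmic maps in \cite{R}). For combs,
equations of this shape go back to \cite{CH}, \cite{Va} and \cite{L}. Thus the
equations themselves are not new. Our point is that they can be obtained
directly on Gathmann's space, by twisting with components of fibers as in the
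theory of limit linear series \cite{EH}, and that they suffice for the proof. No
logarithmic or expanded moduli space has to be constructed, split along its
boundary, or compared with $\Mb_\alpha(X,\beta)$.


\section{Local equations for the spaces of relative stable maps}
\label{sec-local}

All curves have genus zero, and Chow groups have rational coefficients. We embed
$X$ in $\PP^N$ by $|Y|$, so that $Y=X\cap H$ for a hyperplane $H$. Fix a
non-zero effective curve class $\beta$ and put $d=Y\cdot\beta$. The stack
$\Mb_n(X,\beta)$ of stable maps is a closed substack of the smooth stack
$\Mb_n(\PP^N,d)$, which has dimension $(N+1)d+N-3+n$ (see \cite{BM}). For a
tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ of non-negative integers we write
$|\alpha|=n$ and $\sum\alpha=\alpha_1+\dots+\alpha_n$. Concatenation of tuples
is denoted by $\cup$, and $\alpha+e_k$ arises from $\alpha$ by adding $1$ to
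$\alpha_k$. Given a stable map $(C,x_1,\dots,x_n,f)$, we put $L=f^*\OO(1)$ and
let $s\in H^0(C,L)$ be the pull-back of the equation of $H$.

\begin{definition}\label{def-rel}
  A \emph{block} of a stable map is a connected component $Z$ of
  $f^{-1}(Y)\cup\{x_1,\dots,x_n\}$. Its \emph{excess} is
  \[ \epsilon(Z)=\deg L|_Z+\sum_p\ord_p(s)-\sum_{x_i\in Z}\alpha_i, \]
  where $p$ runs over the branches of $C$ that meet $Z$ but do not lie in it,
  and $\deg L|_Z=0$ if $Z$ is a point. We let
  $\Mb_\alpha(X,\beta)\subset\Mb_n(X,\beta)$ be the locus where all blocks have
  non-negative excess.
\end{definition}

The first two terms of $\epsilon(Z)$ give the degree of $f^*Y$ on $Z$, so this
is the space of \cite[definition 1.1]{Ga}. The excesses add up to
$d-\sum\alpha$. Hence the space is empty if $\sum\alpha>d$, and we assume
$\sum\alpha\le d$ from now on. If $\sum\alpha=d$, the condition is that all
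excesses vanish.

We first study the case $X=\PP^N$, $Y=H$. Call a map in $\Mb_\alpha(\PP^N,d)$
\emph{simple} if $C$ is smooth, $s\neq0$, and $\dv(s)-\sum\alpha_ix_i$ consists
of distinct unmarked points.

Suppose that $\sum\alpha=d$, so that $K=L(-\sum\alpha_ix_i)$ has total degree
zero. We index the components $C_v$ of $C$ by the vertices of the dual tree.
Every node $e$ cuts $C$ into two sides. Let $m_{v,e}$ be the degree of $K$ on
the side that contains $C_v$; the degree on the other side is then $-m_{v,e}$.

\begin{lemma}\label{linear}
  Let $\sum\alpha=d$. All excesses vanish if and only if, for every $v$, the
  restriction $s|_{C_v}$ is either zero or has the divisor
  \begin{equation}\label{eq-div}
    \sum_{x_i\in C_v}\alpha_i\,x_i+\sum_{e\in C_v}m_{v,e}\,e.
  \end{equation}
\end{lemma}

\begin{proof}
  Assume that all excesses vanish and that $s|_{C_v}\ne0$. At smooth points of
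  $C$ the orders of $s|_{C_v}$ are as claimed, since such a point is a block by
  itself if it is marked or a zero of $s$. If $e\in C_v$ is a node, the excesses
  of the blocks on the other side of $e$ add up to
  $\ord_e(s|_{C_v})-m_{v,e}$. So this number is zero.

  Conversely, (\ref{eq-div}) shows that blocks which are smooth points have
  excess zero. Let $Z$ be any other block, and let the branches leaving it be
  those of $C_{v_j}$ at the nodes $e_j$. Every component not in $Z$ lies on the
  $v_j$-side of $e_j$ for exactly one $j$. Hence
  $\epsilon(Z)=\deg K|_Z+\sum_j m_{v_j,e_j}=\deg K=0$.
\end{proof}

\begin{construction}\label{chart}
  We recall the usual chart of $\Mb_n(\PP^N,d)$ at a stable map
  $(C,x_1,\dots,x_n,f)$. Let $\pi:\cc\to S$ be a versal deformation of the
  marked curve. The base $S$ is smooth, and we shrink it in the \'etale topology
  whenever necessary. The nodes $e$ of $C$ give functions $t_e$ that are part of
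  a coordinate system on $S$, and near $e$ the family has the form $zz'=t_e$. In
  particular $\cc$ is smooth. Choose sections $p_v$ of $\pi$ through general
  points of the $C_v$, and extend $L$ to $\cc$ as
  $\OO(\sum_v(\deg L|_{C_v})\,p_v)$. Then $E=\pi_*L$ is a vector bundle of rank
  $d+1$ whose formation commutes with base change.

  Let $U\subset E\times_SE^{\oplus N}$ be the open set of those
  $(s,g_1,\dots,g_N)$ that define a stable map $(s:g_1:\dots:g_N)$. The morphism
  $U\to\Mb_n(\PP^N,d)$ is smooth: $S$ is smooth over the stack of prestable
  curves, and besides a point of $S$ we have only chosen an isomorphism
  $f^*\OO(1)\cong L$. Note that the excesses do not depend on $g_1,\dots,g_N$.
\end{construction}

\begin{construction}\label{twist}
  Let $\sum\alpha=d$ in construction \ref{chart}. Over $\{t_e=0\}$ the family
  $\cc$ is the union of two divisors, one for each side of $e$. Let $F_{v,e}$ be
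  the one that does not contain $C_v$. As the sum of the two divisors is
  principal, $\OO(F_{v,e})$ has degree $1$ and $-1$ on the two components of $C$
  through $e$, and degree $0$ on all others. It thus has degree $1$ on the
  $v$-side of $e$, and degree $0$ on both sides of any other node.

  Consequently $\OO(\sum_em_{v,e}F_{v,e})$ and $K$ have the same degree on each
  side of each node, and so on each component of $C$. Since the genus is zero,
  they are isomorphic after shrinking $S$. In other words, $L$ has a rational
  section $\theta_v$ with
  \begin{equation}\label{eq-theta}
    \dv(\theta_v)=\sum_i\alpha_i\,x_i+\sum_e m_{v,e}\,F_{v,e}.
  \end{equation}
  Orient each edge $e:v\to w$ of the dual tree so that $m_e:=m_{v,e}\ge0$. Then
  $\dv(\theta_v/\theta_w)=m_e(F_{v,e}+F_{w,e})=\dv(t_e^{m_e})$. Starting from
  one vertex and moving along the tree, we can therefore choose the $\theta_v$
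  such that $\theta_v=t_e^{m_e}\theta_w$ for all edges. Finally, let $V$ be the
  set of vertices, and define $W\subset S\times\Aff^V$ by the equations
  \begin{equation}\label{eq-W}
    \lambda_w=t_e^{m_e}\lambda_v\qquad\text{for all edges }e:v\to w.
  \end{equation}
\end{construction}

\begin{proposition}\label{binomial}
  Let $\sum\alpha=d$.
  \begin{enumerate}
  \item[(i)] The scheme $W$ is reduced of pure dimension $\dim S+1$, and its
    part over the smooth curves is dense.
  \item[(ii)] The formula $s=\lambda_v\theta_v$ defines a closed embedding
    $W\to E$. Its image consists of the sections for which all excesses vanish.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) The points of $S$ where exactly $j$ of the $t_e$ vanish form a locus of
  codimension $j$. Over such a point the equations (\ref{eq-W}) are linear, and
  those with $t_e\ne0$ leave $j+1$ free unknowns. So over the smooth curves $W$
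  is a line bundle. If $j>0$, there is at least one more non-trivial equation,
  of the form $\lambda_w=0$ or $\lambda_w=\lambda_v$, and the fiber has
  dimension at most $j$. Hence the part of $W$ over the singular curves has
  dimension at most $\dim S$.

  On the other hand, $W$ is given by $|V|-1$ equations, so all its components
  have dimension at least $\dim S+1$. Thus the line bundle is dense in $W$, and
  $W$ is a complete intersection. Being generically smooth, it is reduced.

  (ii) By (\ref{eq-theta}), $\theta_v$ is regular at the smooth points of $C$ on
  $C_v$ and at the nodes $e:v\to w$. So after shrinking $S$, the open sets on
  which the $\theta_v$ are regular cover $\cc$. On $\cc\times_SW$ the sections
  $\lambda_v\theta_v$ agree over the smooth curves by (\ref{eq-W}), and hence on
  all overlaps by (i). They glue to a section $s$ of $L$, which defines
  $W\to E$. This is a closed embedding, because
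  $\lambda_v=s(p_v)/\theta_v(p_v)$ is the pull-back of a regular function on
  $E$.

  To find the image, fix $b\in S$. The components $C'$ of $\cc_b$ correspond to
  the subtrees that remain after deleting the edges with $t_e(b)=0$. If $v$ is
  in the subtree of $C'$, then by (\ref{eq-theta}) the divisor of
  $\theta_v|_{C'}$ is the divisor (\ref{eq-div}) for $C'$. By lemma
  \ref{linear}, all excesses of $s\in E_b$ therefore vanish if and only if there
  are scalars $\lambda_v$ with $s|_{C'}=\lambda_v\theta_v|_{C'}$ for all such
  $C'$ and $v$. This holds for the sections coming from $W$.

  Conversely, such scalars satisfy (\ref{eq-W}). For an edge $e:v\to w$ with
  $t_e(b)\ne0$ this follows from $\theta_v=t_e^{m_e}\theta_w$. If $t_e(b)=0$ and
  $m_e>0$, then $\theta_w$ has a pole at $e$ on its component, so $\lambda_w=0$.
  If $t_e(b)=0$ and $m_e=0$, then $\theta_v=\theta_w$ generates $L$ at $e$, so
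  $\lambda_w=\lambda_v$.
\end{proof}

To pass to arbitrary $\alpha$ we use the forgetful morphism
$\rho:\Mb_{n+1}(\PP^N,d)\to\Mb_n(\PP^N,d)$. As $\rho$ is the universal curve, a
point of its source is a stable map together with an arbitrary point $y\in C$.

\begin{lemma}\label{add}
  Such a pair lies in $\Mb_{\alpha\cup(1)}(\PP^N,d)$ if and only if the map lies
  in $\Mb_\alpha(\PP^N,d)$ and $y$ lies in a block of positive excess.
\end{lemma}

\begin{proof}
  If $f(y)\notin H$, then both conditions fail. Otherwise, marking $y$ lowers
  the excess of its block by one and changes no other excess. This remains true
  if $y$ is a node or a marked point: the contracted component that is then
  inserted joins the block of $y$, and does not change the degree of $f^*H$ on
  it.
\end{proof}

\begin{corollary}\label{dense}
  The locus $\Mb_\alpha(\PP^N,d)$ is closed in $\Mb_n(\PP^N,d)$ and of pure
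  codimension $\sum\alpha$. The simple maps are dense in it.
\end{corollary}

\begin{proof}
  If $\sum\alpha=d$, its preimage in the chart $U$ is
  $U\cap(W\times_SE^{\oplus N})$, and proposition \ref{binomial} gives all
  claims. We continue by induction on $d-\sum\alpha$. If this number is
  positive, every map in $\Mb_\alpha(\PP^N,d)$ has a block of positive excess.
  So by lemma \ref{add} the proper morphism $\rho$ maps
  $\Mb_{\alpha\cup(1)}(\PP^N,d)$ onto $\Mb_\alpha(\PP^N,d)$. It sends simple
  maps to simple maps, with finite fibers, and the claims follow.
\end{proof}

We give $\Mb_\alpha(\PP^N,d)$ its reduced structure. For general $X$, the virtual
class is defined by means of the following product.

\begin{convention}\label{product}
  Let $T_1$ and $T_2$ be Deligne-Mumford stacks over a smooth Deligne-Mumford
  stack $S$. For $a\in A_*(T_1)$ and $b\in A_*(T_2)$ we write
  \[ a\cdot_Sb=\Delta_S^!(a\times b)\in A_*(T_1\times_ST_2). \]
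  By \cite[chapters 6 and 8]{F} and \cite{Vi}, this product is commutative and
  compatible with Chern classes and proper push-forward. It is associative in
  the sense that $(a\cdot_Sb)\cdot_{S'}c=a\cdot_S(b\cdot_{S'}c)$ if $b$ lives on
  a stack over $S\times S'$. The class $a\cdot_S[T]$ is the flat pull-back of
  $a$ if $T$ is flat over $S$, and the refined Gysin pull-back of $a$ if $T$ is
  smooth. In particular, if $S'\to S$ is a morphism of smooth stacks and $b$
  lives on a stack over $S'$, then
  \begin{equation}\label{eq-base}
    a\cdot_Sb=(a\cdot_S[S'])\cdot_{S'}b.
  \end{equation}
\end{convention}

\begin{definition}[{\cite[definition 1.18]{Ga}}]\label{def-virt}
  Put $P=\Mb_n(\PP^N,d)$. We give $\Mb_\alpha(X,\beta)$ the structure of the
  fiber product $\Mb_n(X,\beta)\times_P\Mb_\alpha(\PP^N,d)$, and set
  \[ [\Mb_\alpha(X,\beta)]^{\virt}
     =[\Mb_n(X,\beta)]^{\virt}\cdot_P[\Mb_\alpha(\PP^N,d)], \]
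  where the first factor is the virtual class of \cite{B}, \cite{BF}.
\end{definition}


\section{Combs and the recursion}\label{sec-combs}

Fix $k$ with $1\le k\le n$. Let $ev_k$ be the evaluation map and $\psi_k$ the
class of the cotangent line at $x_k$.

\begin{construction}\label{sigma}
  On the universal curve over $\Mb_\alpha(\PP^N,d)$, restrict $s$ to the divisor
  $\alpha_kx_k$. This gives a section of a vector bundle on
  $\Mb_\alpha(\PP^N,d)$ that vanishes at the simple maps, and hence everywhere
  by corollary \ref{dense}. So $s$ is a section of $L(-\alpha_kx_k)$. Let
  $\sigma_k$ be its pull-back along $x_k$. This is a section of a line bundle
  with first Chern class $\alpha_k\psi_k+ev_k^*H$, and its value at a stable map
  is the Taylor coefficient of order $\alpha_k$ of $s$ at $x_k$. It is non-zero
  at every simple map, so its zero scheme is a Cartier divisor.
\end{construction}

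For a class $\beta'$ on $X$, we write $\Mb_n(Y,\beta')$ for the union of the
spaces of stable maps to $Y$ whose class pushes forward to $\beta'$.

\begin{definition}[{\cite[definitions 2.2 and 2.3]{Ga}}]\label{def-comb}
  Let $r\ge0$, and consider the following data:
  \begin{itemize}
  \item a distribution $A=(\alpha^{(0)},\dots,\alpha^{(r)})$ of the marked
    points, with their multiplicities, into possibly empty parts, such that
    $x_k$ is in the part $\alpha^{(0)}$;
  \item effective classes $B=(\beta^{(0)},\dots,\beta^{(r)})$ with sum $\beta$,
    of degrees $d^{(i)}=Y\cdot\beta^{(i)}$, such that $\beta^{(i)}\ne0$ for
    $i>0$;
  \item positive integers $M=(m^{(1)},\dots,m^{(r)})$ such that
    \begin{equation}\label{eq-bal}
      d^{(0)}+m^{(1)}+\dots+m^{(r)}=\textstyle\sum\alpha^{(0)}.
    \end{equation}
  \end{itemize}
  The space of \emph{combs} of this type is
  \[ D_k(X,A,B,M)=\Mb_{|\alpha^{(0)}|+r}(Y,\beta^{(0)})\times_{Y^r}
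       \prod_{i=1}^r\Mb_{\alpha^{(i)}\cup(m^{(i)})}(X,\beta^{(i)}), \]
  where the last $r$ points of the first factor (the \emph{spine}) are matched
  with the last points of the other factors (the \emph{teeth}). Its virtual
  class is $m^{(1)}\cdots m^{(r)}/r!$ times the product over $Y^r$ of the
  virtual classes of the factors. We let $D_{\alpha,k}(X,\beta)$ be the disjoint
  union of these spaces over all $r,A,B,M$, with the sum of their virtual
  classes.
\end{definition}

Gluing the teeth to the spine gives a finite morphism to $\Mb_n(X,\beta)$. A
comb in $\PP^N$ will be called \emph{simple} if its spine is irreducible and its
teeth are simple.

\begin{lemma}\label{combs}
  The stack $D_k(\PP^N,A,B,M)$ is reduced of pure dimension
  $\dim\Mb_\alpha(\PP^N,d)-1$, and the simple combs are dense in it. Gluing maps
  it to $\Mb_\alpha(\PP^N,d)$. In the push-forward of
  $[D_{\alpha,k}(\PP^N,d)]^{\virt}$, every component of the image has the
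  coefficient $m^{(1)}\cdots m^{(r)}$ given by its general comb.
\end{lemma}

\begin{proof}
  The automorphisms of $(\PP^N,H)$ act transitively on $H$ and preserve simple
  maps. So each space of teeth is a locally trivial fibration over $H$, whose
  fiber is reduced and has the simple maps as a dense subset. It follows that
  $D_k(\PP^N,A,B,M)$ is a locally trivial fibration over the smooth space of
  spines, in which the irreducible curves are dense. Hence it is reduced, the
  simple combs are dense, and its virtual class is $m^{(1)}\cdots m^{(r)}/r!$
  times its fundamental class. By corollary \ref{dense} it has pure dimension
  \[ \bigl(Nd^{(0)}+N-4+|\alpha^{(0)}|+r\bigr)+\sum_{i=1}^r
     \bigl((N+1)d^{(i)}-1+|\alpha^{(i)}|-{\textstyle\sum}\alpha^{(i)}
       -m^{(i)}\bigr), \]
  which is $(N+1)d+N-4+n-\sum\alpha$ by (\ref{eq-bal}).

  The spine of a simple comb is a block of excess zero by (\ref{eq-bal}), and
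  the other blocks are blocks of the teeth. So the simple combs are mapped to
  $\Mb_\alpha(\PP^N,d)$, and by density so are all combs.

  Finally, consider the fiber of $D_{\alpha,k}(\PP^N,d)$ over the map glued from
  a simple comb. The spine must be the component through $x_k$, which determines
  the teeth up to order. Each $m^{(i)}$ is at most the order of $s$ on the tooth
  at its node, and (\ref{eq-bal}) forces equality. So the fiber consists of the
  $r!$ orderings of the teeth. Gluing therefore has degree $r!$ over each
  component of its image, and this cancels the factor $1/r!$.
\end{proof}

As a comb in $X$ is also a comb in $\PP^N$, gluing maps $D_{\alpha,k}(X,\beta)$
to $\Mb_\alpha(X,\beta)$. We omit the push-forward from the notation.

\begin{theorem}[{Gathmann \cite[theorem 2.6]{Ga}}]\label{main}
  Let $Y$ be a smooth very ample hypersurface in a smooth complex projective
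  variety $X$. For all $\beta\neq0$, all $\alpha$ and $1\le k\le n$, the equation
  \[ (\alpha_k\psi_k+ev_k^*Y)\cdot[\Mb_\alpha(X,\beta)]^{\virt}
     =[\Mb_{\alpha+e_k}(X,\beta)]^{\virt}+[D_{\alpha,k}(X,\beta)]^{\virt} \]
  holds in $A_*(\Mb_\alpha(X,\beta))$.
\end{theorem}


\section{Proof of the recursion for a hyperplane}\label{sec-hyp}

For $H\subset\PP^N$ we compute the divisor of $\sigma_k$, beginning with its
support.

\begin{lemma}\label{support}
  The zero set of $\sigma_k$ is the union of $\Mb_{\alpha+e_k}(\PP^N,d)$ and the
  image of $D_{\alpha,k}(\PP^N,d)$.
\end{lemma}

\begin{proof}
  Clearly $\sigma_k$ vanishes on both. Conversely, let $\sigma_k$ vanish at a
  stable map, and let $Z$ be the block of $x_k$. If $\epsilon(Z)>0$, the map
  lies in $\Mb_{\alpha+e_k}(\PP^N,d)$. If $\epsilon(Z)=0$, then $Z$ is not a
  point, since otherwise $s$ would have order exactly $\alpha_k$ at $x_k$. Take
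  $Z$ as the spine and the connected components of $\overline{C\setminus Z}$ as
  the teeth, and let $m^{(i)}$ be the order of $s$ on the $i$-th tooth at its
  point of attachment. This point is a block of excess zero of the tooth, and
  the other blocks keep their excess. Equation (\ref{eq-bal}) says that
  $\epsilon(Z)=0$. So we have found a comb.
\end{proof}

\begin{proposition}\label{main-pn}
  The divisor of $\sigma_k$ is the cycle
  $[\Mb_{\alpha+e_k}(\PP^N,d)]+[D_{\alpha,k}(\PP^N,d)]^{\virt}$. In particular,
  theorem \ref{main} holds for $H\subset\PP^N$.
\end{proposition}

\begin{proof}
  By corollary \ref{dense} and lemma \ref{combs}, both sets in lemma
  \ref{support} have pure codimension one. They have no common component, as a
  simple map has no component in $H$. It remains to show that the zero scheme of
  $\sigma_k$ has multiplicity $1$ near a simple map in
  $\Mb_{\alpha+e_k}(\PP^N,d)$, and multiplicity $m^{(1)}\cdots m^{(r)}$ near a
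  simple comb. This can be checked in smooth charts.

  In the first case all curves in construction \ref{chart} are smooth. So
  $\Mb_\alpha(\PP^N,d)$ is given by the subbundle
  $\pi_*L(-\sum\alpha_ix_i)\subset E$. On each of its fibers $\sigma_k$ is a
  non-zero linear form, and the multiplicity is $1$.

  Now consider a simple comb, and assume first that $\sum\alpha=d$. Its dual
  tree has a vertex $0$ for the spine and vertices $1,\dots,r$ for the teeth. By
  lemma \ref{linear} the degree of $K$ on the $i$-th tooth is $m^{(i)}$. So the
  equations of $W$ are
  \[ \lambda_0=t_i^{m^{(i)}}\lambda_i\qquad(1\le i\le r). \]
  The $\lambda_i$ with $i>0$ are invertible near our point, because $s$ is
  non-zero on the teeth. We have $s=\lambda_0\theta_0$, and $\theta_0$ has order
  exactly $\alpha_k$ along $x_k$, so $\sigma_k$ is $\lambda_0$ times a unit. Its
  zero scheme is therefore given in the smooth variety $S\times\Aff^{r+1}$ by
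  \[ \lambda_0=t_1^{m^{(1)}}=\dots=t_r^{m^{(r)}}=0. \]
  As $\lambda_0,t_1,\dots,t_r$ are part of a coordinate system, the multiplicity
  is $m^{(1)}\cdots m^{(r)}$. This includes the case $r=0$.

  If $\sum\alpha<d$, some tooth carries an unmarked simple zero $y$ of $s$.
  Marking it gives a simple comb in $\Mb_{\alpha\cup(1)}(\PP^N,d)$ with the same
  $m^{(i)}$. Near this point the divisor $ev_{n+1}^{-1}(H)$ in the universal
  curve is \'etale over $\Mb_n(\PP^N,d)$, and its points $y$ are blocks of excess
  one. By lemma \ref{add}, $\Mb_{\alpha\cup(1)}(\PP^N,d)$ is thus locally the
  preimage of $\Mb_\alpha(\PP^N,d)$ in this divisor, both being reduced. So
  $\Mb_{\alpha\cup(1)}(\PP^N,d)\to\Mb_\alpha(\PP^N,d)$ is \'etale at our point.
  It contracts no component there, and hence pulls $\sigma_k$ back to
  $\sigma_k$. The multiplicity is therefore unchanged, and we conclude by
  induction on $d-\sum\alpha$.
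\end{proof}


\section{Proof of the recursion for very ample hypersurfaces}\label{sec-gen}

Put $P=\Mb_n(\PP^N,d)$ and $\xi=[\Mb_n(X,\beta)]^{\virt}$. We will multiply
proposition \ref{main-pn} by $\xi$ over $P$. Only the comb term requires an
argument, and we begin with the spine. The following lemma, in which $\beta=0$
is allowed, is known (\cite[lemma 4.2]{Ga}, \cite{KKP}); we include a proof.

\begin{lemma}\label{spine}
  We have $[\Mb_n(H,d)]\cdot_P\xi=[\Mb_n(Y,\beta)]^{\virt}$.
\end{lemma}

\begin{proof}
  Let $\pi$ and $f$ be the universal curve and map over $\Mb_n(X,\beta)$. As
  $N_{X/\PP^N}$ is globally generated, $\NN=\pi_*f^*N_{X/\PP^N}$ is a vector
  bundle whose formation commutes with base change. The normal sequence
  represents $R\pi_*f^*T_X$ by the complex $[\pi_*f^*T_{\PP^N}\to\NN]$, whose
  first term is the tangent bundle of $P$ over the stack of prestable curves. So
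  $\NN$ is an obstruction bundle for the embedding $\phi:\Mb_n(X,\beta)\to P$.
  It defines a virtual pull-back, given on a pure-dimensional stack $T$ over $P$
  by
  \[ \phi^![T]=\bigl\{c(\NN)\cap s(T\times_P\Mb_n(X,\beta),\,T)
       \bigr\}_{\dim T-\rk\NN}, \]
  where $s(\cdot,\cdot)$ is the Segre class. This pull-back commutes with Gysin
  maps and satisfies $\phi^![P]=\xi$ (see \cite[example 17.6.4]{F} and
  \cite[theorem 4.3, corollary 4.9, section 5]{M}). Hence the left hand side of
  the lemma is $\phi^![\Mb_n(H,d)]$.

  Now $X$ and $H$ meet transversally in $Y$. So for $T=\Mb_n(H,d)$ the fiber
  product above is $\Mb_n(Y,\beta)$, and $N_{X/\PP^N}|_Y=N_{Y/H}$. The formula
  for $\phi^![T]$ is thus the same as the formula for the virtual pull-back of
  $[T]$ associated with $Y\subset H$, which gives $[\Mb_n(Y,\beta)]^{\virt}$.
\end{proof}

\begin{proposition}\label{pull-comb}
  We have
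  $\xi\cdot_P[D_{\alpha,k}(\PP^N,d)]^{\virt}=[D_{\alpha,k}(X,\beta)]^{\virt}$.
\end{proposition}

\begin{proof}
  Fix $A$, $M$ and the degrees $d^{(i)}$, and put
  \begin{align*}
    P_0&=\Mb_{|\alpha^{(0)}|+r}(\PP^N,d^{(0)}),&
    Q&=\Mb_{|\alpha^{(0)}|+r}(H,d^{(0)}),\\
    R&=\prod_{i=1}^r\Mb_{|\alpha^{(i)}|+1}(\PP^N,d^{(i)}),&
    R''&=\prod_{i=1}^r\Mb_{\alpha^{(i)}\cup(m^{(i)})}(\PP^N,d^{(i)}).
  \end{align*}
  The evaluation map $R\to(\PP^N)^r$ at the last points is smooth by
  homogeneity. So the preimage $R'\subset R$ of $H^r$, which contains $R''$, and
  the space of glued curves $G=P_0\times_{(\PP^N)^r}R$ are smooth.

  Behrend's splitting axiom \cite[axioms II and III, lemma 10]{B} states that
  the Gysin pull-back of $\xi$ along the gluing map of prestable curves is the
  sum, over all distributions of $\beta$, of the products over $X^r$ of the
  virtual classes of the pieces. Since $P$ is smooth over the stack of prestable
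  curves, the part with degrees $d^{(i)}$ reads
  \begin{equation}\label{eq-split}
    \xi\cdot_P[G]=\sum_B\xi_0\cdot_{X^r}\xi_+.
  \end{equation}
  Here $B$ runs over the tuples of classes with these degrees and sum $\beta$,
  and $\xi_0$ and $\xi_+$ are the virtual classes of
  $\Mb_{|\alpha^{(0)}|+r}(X,\beta^{(0)})$ and
  $\prod_i\Mb_{|\alpha^{(i)}|+1}(X,\beta^{(i)})$.

  For a class $c$ on a stack over $G$, set
  \[ \Phi(c)=([Q]\cdot_{P_0}c)\cdot_{R'}[R'']. \]
  This makes sense because $Q\times_{P_0}G$ maps to $R'$. We apply $\Phi$ to a
  summand of (\ref{eq-split}). Let $\eta$ be the virtual class of
  $\Mb_{|\alpha^{(0)}|+r}(Y,\beta^{(0)})$. Then
  \[ [Q]\cdot_{P_0}(\xi_0\cdot_{X^r}\xi_+)=\eta\cdot_{X^r}\xi_+
     =\eta\cdot_{Y^r}([Y^r]\cdot_{X^r}\xi_+)
     =\eta\cdot_{Y^r}(\xi_+\cdot_R[R']). \]
  The first equality is lemma \ref{spine} and the second is (\ref{eq-base}). The
  third holds because $Y^r\subset X^r$ and $R'\subset R$ are both transversal
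  preimages of $H^r\subset(\PP^N)^r$, so that both brackets equal
  $[H^r]\cdot_{(\PP^N)^r}\xi_+$. Multiplying by $[R'']$ over $R'$ and using
  (\ref{eq-base}) again, we obtain
  \begin{equation}\label{eq-phi}
    \Phi(\xi\cdot_P[G])=\sum_B\eta\cdot_{Y^r}(\xi_+\cdot_R[R'']).
  \end{equation}
  By definition \ref{def-virt}, $\xi_+\cdot_R[R'']$ is the product of the virtual
  classes of the spaces of teeth. So the right hand side of (\ref{eq-phi}) is
  $\sum_B[D_k(X,A,B,M)]^{\virt}$, up to the factor $m^{(1)}\cdots m^{(r)}/r!$.
  The special case $X=\PP^N$ shows that $\Phi([G])$ is the virtual class of the
  corresponding space of combs in $\PP^N$, up to the same factor. By
  associativity $\Phi(\xi\cdot_P[G])=\xi\cdot_P\Phi([G])$, and summing over $A$,
  $M$ and the degrees gives the proposition.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
  Apply $\xi\cdot_P$ to the equation in $A_*(\Mb_\alpha(\PP^N,d))$ given by
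  proposition \ref{main-pn}. The result is an equation in
  $A_*(\Mb_\alpha(X,\beta))$. Since $X\subset\PP^N$ is an embedding, the classes
  $\psi_k$ and $ev_k^*H$ restrict to $\psi_k$ and $ev_k^*Y$. By definition
  \ref{def-virt}, the classes of $\Mb_\alpha(\PP^N,d)$ and
  $\Mb_{\alpha+e_k}(\PP^N,d)$ turn into the virtual classes of
  $\Mb_\alpha(X,\beta)$ and $\Mb_{\alpha+e_k}(X,\beta)$. By proposition
  \ref{pull-comb} and compatibility with push-forward, the remaining term turns
  into $[D_{\alpha,k}(X,\beta)]^{\virt}$.
\end{proof}


\end{document}
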